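# A short proof of uniqueness of the limit for a quasilinear heat flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** Squassina and Watanabe proved that a bounded, nonnegative, uniformly decaying solution of $u_t=\Delta u+u\Delta(u^2)-u+u^p$ on $\mathbb R^N$ converges to a single steady state. The difficulty is to exclude drift among the translates of the ground state. We do this with one reflection, one explicit subsolution and the weak maximum principle. The proof uses no nondegeneracy, spectral theory, gradient inequality or parabolic symmetry theorem.

## 1. Introduction

Let $N\ge1$ and $p>1$, with $p<\frac{3N+2}{N-2}$ if $N\ge3$. Consider
$$u_t=\Delta u+u\Delta(u^2)-u+u^p\qquad\text{in }\mathbb R^N\times(0,\infty).\tag{1}$$
We write $u(t)=u(\cdot,t)$. Convergence in $C^2_b$ means uniform convergence on $\mathbb R^N$ together with all derivatives up to order two.

**Theorem.** *Let $u\in C(\mathbb R^N\times[0,\infty))\cap C^{2,1}(\mathbb R^N\times(0,\infty))$ be a bounded nonnegative solution of (1) such that*
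$$\lim_{|x|\to\infty}\ \sup_{t>0}u(x,t)=0.\tag{2}$$
*Then (1) has a steady state $w$, either zero or positive and vanishing at infinity, with the following properties.*

**(a)** *$u(t)\to w$ in $C^2_b$ as $t\to\infty$.*

**(b)** *If $u(t_0)\in L^2$ for some $t_0\ge0$, then $u(t)\to w$ in $H^1$. In particular,*
$$\lim_{t\to\infty}\int_0^K\|u(t+s)-w\|_{H^1}^2\,ds=0\qquad\text{for every }K>0.\tag{3}$$

This contains the theorem on uniqueness of the limit of Squassina and Watanabe [14, Theorem 1.2], which gives uniform convergence and (3) for $p\ge3$. Their solutions have finite energy (they are constructed from data in $C_0^\infty$), so the hypothesis of (b) holds for them. That hypothesis is also necessary for (3), because $w\in L^2$. We do not revisit their separate results on the validity of (2) and on threshold data.

### Previous proofs

The proof in [14] follows the semilinear argument of Cortázar, del Pino and Elgueta [5]. It normalizes $u-w$, passes to the linearized equation, and decomposes the limit spectrally using the nondegeneracy of $w$. It then removes the unstable mode by expanding the energy, and iterates a contraction estimate. This part alone takes about fifteen pages. I know of no other published proof for (1). Three other methods are known for problems of this kind.

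* **Gradient inequalities** (Simon [13], Chill [3]). Without analyticity, these require an analysis of the kernel of the linearized operator. Restrepo [12] recently used an inequality of this kind to prove exponential convergence for a class of semilinear equations, without assuming (2).
* **Moments of the energy** (Busca, Jendoubi and Poláčik [2]; see Földes and Poláčik [6] for an extension of their result). This method treats $u_t=\Delta u+f(u)$ without assuming uniqueness of ground states. The cancellation $\int u_t\nabla u=0$ behind it does not carry over directly to (1).
* **Asymptotic symmetry** (Poláčik [11]). For a class of quasilinear equations, all limit profiles have a common centre. It is remarked in [14] that this applies to (1). This theorem excludes drift, and it is proved by a full parabolic moving-plane argument with Harnack-type estimates.

### What is new

The contribution is the argument of Section 4. A first exit time selects one fixed hyperplane $\{x_1=0\}$. If $W$ denotes the ground state after a change of variables, then
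$$e^{-t/4}\,(-\partial_1W-\delta x_1)$$
is a subsolution for the difference between the solution and its mirror image. It prevents the centre from crossing the hyperplane.

The idea of comparing a reflected difference with a slowly decaying, sign-changing subsolution comes from [11]. Here the subsolution is explicit and is checked in one line. No plane is moved, and no result of [11] or [14] is used.

The conclusion is also somewhat stronger than in [14]. It includes $1<p<3$, part (a) needs no integrability, and the convergence holds in $C_b^2$ and, without averaging in time, in $H^1$.

## 2. Setting and quoted facts

We use the change of variables of [4, 10]:
$$v=G(u),\qquad G(s)=\int_0^s\sqrt{1+2\sigma^2}\,d\sigma .$$
Since $\sqrt{1+2u^2}\,\Delta v=\Delta u+u\Delta(u^2)$, equation (1) becomes
$$\rho(v)v_t=\Delta v+h(v),\qquad \rho(G(s))=\frac1{1+2s^2},\quad h(G(s))=\frac{s^p-s}{\sqrt{1+2s^2}}.\tag{4}$$
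The function $\rho$ is smooth, $h'$ is locally Hölder on $[0,\infty)$, $h(0)=0$ and $h'(0)=-1$. The solution $v$ is bounded, nonnegative and satisfies (2). In particular,
$$m\le\rho(v)\le1\qquad\text{for some constant }m>0 .$$
Put $H(s)=\int_0^sh$. If $\tilde v$ is a translate or reflection of $v$ in space, subtracting the two equations shows that $z=v-\tilde v$ satisfies
$$\rho(v)z_t=\Delta z+cz,\qquad c=\int_0^1\big[h'(\tilde v+\theta z)-\tilde v_t\,\rho'(\tilde v+\theta z)\big]\,d\theta.\tag{5}$$

We use the interior Hölder and Schauder estimates for linear parabolic equations [9, Chapters IV and VII], the elliptic strong maximum principle, and the following two facts.

**(MP) Weak maximum principle.** *Let $U\subset\mathbb R^N$ be open and let $c$ be bounded. Suppose that $y$ is continuous on $\overline U\times[a,b]$ and satisfies $\rho(v)y_t\ge\Delta y+cy$ classically in $U\times(a,b]$. If $y\ge0$ on the parabolic boundary and $\liminf_{|x|\to\infty}\min_t y\ge0$, then $y\ge0$.*

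Indeed, for large $\Lambda$ the function $e^{-\Lambda t}y$ cannot have a negative minimum.

A *ground state* is a positive solution of $\Delta\psi+h(\psi)=0$ in $\mathbb R^N$ that vanishes at infinity.

**(GS) Ground states.** *All ground states are translates of one radial function $W$, and $W'(r)<0$ for $r>0$.*

This fact about the stationary equation is also taken from the literature in [14]. For $N\ge2$, symmetry and monotonicity are due to Gidas, Ni and Nirenberg [8, Theorem 2]. Uniqueness is proved in [1]; see also [7, Theorem 1.2], which states it for our range of $p$.

For $N=1$ it is elementary. A ground state satisfies $\frac12\psi'^2+H(\psi)=0$. Since $H(G(s))=\frac{s^{p+1}}{p+1}-\frac{s^2}2$, the function $H$ has exactly one positive zero $\alpha$, and $h(\alpha)>0$. Thus every critical point of $\psi$ is a strict maximum of height $\alpha$. There is therefore exactly one critical point, and uniqueness for the ODE gives (GS).

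## 3. Limit points are steady states

This step is routine. We include the proof.

**Lemma.** *As $t\to\infty$, $\|v_t(t)\|_\infty\to0$. Every sequence $t_n\to\infty$ has a subsequence along which $v(t_n)$ converges in $C^2_b$ to zero or to a ground state. The limit decays exponentially, together with its first two derivatives.*

*Proof. Regularity.* Read (4) as the linear equation $v_t=A\Delta v+kv$, with the bounded coefficients
$$A=1/\rho(v)\ge1,\qquad k=A\int_0^1h'(\theta v)\,d\theta.$$
By the Krylov–Safonov estimate, $v$ is uniformly Hölder on $\{t\ge\tau\}$ for each $\tau>0$. Hence so are $A$ and $k$. By the Schauder estimate, $\nabla v$, $D^2v$ and $v_t$ are bounded and uniformly Hölder on these sets, and
$$\big(|\nabla v|+|D^2v|+|v_t|\big)(x,t)\le C\sup_{B_1(x)\times[t-1,t]}v\qquad(t\ge2).$$
The Schauder estimate also applies to difference quotients in $x$, by (5). So $\nabla v_t$ exists and is continuous.

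*Decay.* By (2), there is $R>0$ such that $h(v)\le-v/2$ for $|x|\ge R$. The function
$$\bar v=e^{R/2}(\sup v)\,\big(e^{-t/2}+e^{-|x|/2}\big)$$
satisfies $\rho(v)\bar v_t\ge\Delta\bar v-\bar v/2$ there, because $\rho\le1$ and $\Delta e^{-|x|/2}\le\frac14e^{-|x|/2}$. Also $\bar v\ge v$ if $t=0$ or $|x|\le R$. By (MP), $v\le\bar v$ everywhere. Therefore
$$v+|\nabla v|+|D^2v|+|v_t|\le C\big(e^{-t/2}+e^{-|x|/2}\big)\qquad(t\ge2).\tag{6}$$

*Energy.* Let $\mathcal E=\frac12|\nabla v|^2-H(v)$. Then $\mathcal E_t=\operatorname{div}(v_t\nabla v)-\rho(v)v_t^2$, so
$$\frac d{dt}\int_{|x|<t}\mathcal E=-\int_{|x|<t}\rho(v)v_t^2+\int_{|x|=t}(\mathcal E+v_t\,\partial_\nu v).$$
By (6) and $|H(v)|\le Cv^2$, the integral $\int_{|x|<t}\mathcal E$ is bounded and the boundary term is $O(t^{N-1}e^{-t})$. Hence
$$\int_2^\infty\!\!\int_{|x|<t}v_t^2\,dx\,dt<\infty .$$
Since $v_t$ is uniformly continuous, $v_t(t)\to0$ locally uniformly. By (6), the convergence is uniform.

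The Arzelà–Ascoli theorem and (6) give subsequences converging in $C^2_b$, and the decay of their limits. Each limit is a nonnegative solution of $\Delta\psi+h(\psi)=0$. By the strong maximum principle it is zero or positive. ∎

## 4. Proof of (a): the centre cannot drift

Suppose that $v(t)$ does not converge uniformly. By the Lemma, there are times $t_n\to\infty$ and a ground state $\psi$ such that $v(t_n)\to\psi$ in $C_b^2$.

With $W$ as in (GS), put
$$V=h'(W),\qquad q(x)=-\frac{W'(|x|)}{|x|}.$$
At infinity, $V\to-1$ and $q\to0$. The function $q$ is positive away from the origin, and it extends continuously with $q(0)=h(W(0))/N$. This value is not zero. Otherwise $W(0)-W\ge0$ would solve a homogeneous linear equation and vanish at the origin, contrary to the strong maximum principle. So **$q$ is continuous and positive on $\mathbb R^N$**. Finally, $x_1q=-\partial_1W$, and differentiating the equation for $W$ gives
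$$\Delta(x_1q)=-Vx_1q.\tag{7}$$

**Step 1. The hyperplane.** Fix $\eta\in(0,W(0))$ so small that $\limsup_{t\to\infty}\|v(t)-\psi\|_\infty>\eta$ and
$$|h'(s)-V(x)|\le m/16\qquad\text{whenever } s\ge0,\ |s-W(x)|\le2\eta.\tag{8}$$
For large $n$, let $s_n$ be the first time after $t_n$ at which $\|v(s_n)-\psi\|_\infty=\eta$. Along a subsequence, $v(s_n)\to\tilde\psi$ with $\|\tilde\psi-\psi\|_\infty=\eta$. Thus $\tilde\psi$ is neither $0$ nor $\psi$, so it is another translate of $W$. After an isometry of $\mathbb R^N$,
$$\psi=W(\cdot-\lambda e_1),\qquad\tilde\psi=W(\cdot+\lambda e_1),\qquad\lambda>0.$$
The quantity $\|W(\cdot-a)-W\|_\infty=\sup_{r\ge0}\,[W(r)-W(r+|a|)]$ is nondecreasing in $|a|$. Hence $\|\psi-W\|_\infty\le\|\psi-\tilde\psi\|_\infty=\eta$, and
$$\|v(t)-W\|_\infty\le2\eta\qquad\text{for }t_n\le t\le s_n.\tag{9}$$

Write $x=(x_1,x')$. On $Q_n=\{x_1\ge0\}\times[t_n,s_n]$ consider
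$$z(x,t)=v(x_1,x',t)-v(-x_1,x',t).$$
This function solves (5). By (9) and the symmetry of $W$, both values of $v$ in its definition lie within $2\eta$ of $W(x)$. So (8) and $\|v_t\|_\infty\to0$ give $|c-V|\le m/8$ on $Q_n$ for large $n$. Consequently
$$\mu:=\tfrac14\rho(v)+c-V\qquad\text{satisfies}\qquad \tfrac m8\le\mu\le\tfrac12\quad\text{on }Q_n.$$

**Step 2. The subsolution.** Since $V+\frac12<0$ outside a ball and $q$ is continuous and positive, we can fix $\delta\in(0,q(0))$ such that
$$\delta\big(V+\tfrac12\big)\le\tfrac m8\,q\qquad\text{on }\mathbb R^N.$$
Put $\zeta=x_1(q-\delta)$. By (7), on $Q_n$ we have
$$\Delta\zeta+\big(c+\tfrac14\rho(v)\big)\zeta=x_1\big[\mu q-\delta(V+\mu)\big]\ \ge\ x_1\big[\tfrac m8q-\delta(V+\tfrac12)\big]\ \ge\ 0.$$
Thus $e^{-t/4}\zeta$ is a subsolution of (5) on $Q_n$.

**Step 3. The initial inequality.** Since $v(t_n)\to\psi$ in $C^2_b$, we have, uniformly for $x_1>0$,
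$$\frac{z(x,t_n)}{x_1}=\int_{-1}^1\partial_1v(\theta x_1,x',t_n)\,d\theta\ \longrightarrow\ Z(x):=\int_{-1}^1\partial_1\psi(\theta x_1,x')\,d\theta .$$
The function $Z$ is continuous and positive on $\{x_1\ge0\}$. Indeed, $x_1Z=W(x-\lambda e_1)-W(x+\lambda e_1)>0$ for $x_1>0$, and $Z(0,x')=2\lambda\,q(-\lambda,x')>0$.

The set $\{q\ge\delta/2\}$ is compact, so $Z\ge\varepsilon(q-\delta/2)$ on $\{x_1\ge0\}$ for some $\varepsilon>0$. For large $n$ it follows that
$$z(x,t_n)\ge x_1\big(Z-\varepsilon\delta/2\big)\ge\varepsilon\zeta(x)\qquad(x_1\ge0).$$

**Step 4. Comparison.** The function $y=z-\varepsilon e^{-(t-t_n)/4}\zeta$ is a supersolution of (5) on $Q_n$. It vanishes on $\{x_1=0\}$ and is nonnegative at $t=t_n$. Moreover $y\ge z-\varepsilon|\nabla W|$, and the right side tends to zero as $|x|\to\infty$, uniformly in $t$. By (MP), $y\ge0$ on $Q_n$.

Fix $\sigma>0$ so small that $q(\sigma e_1)>\delta$. Then $\zeta(\sigma e_1)>0$, so $z(\sigma e_1,s_n)>0$ for all large $n$. But
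$$z(\sigma e_1,s_n)\ \longrightarrow\ \tilde\psi(\sigma e_1)-\tilde\psi(-\sigma e_1)=W(\lambda+\sigma)-W(|\lambda-\sigma|)<0 .$$
This is a contradiction.

Hence $v(t)$ converges uniformly. By the Lemma it converges in $C^2_b$, and its limit is zero or a ground state. Applying the smooth map $G^{-1}$ proves (a). It also shows that $w$ and its first two derivatives decay exponentially. ∎

*Remark.* Uniqueness of the ground state was used only to see that $\tilde\psi$ is a translate of $\psi$. Since $\eta$ can be arbitrarily small, it would be enough to know that ground states are isolated modulo translations.

## 5. Proof of (b)

We first check that $u$ stays in $L^2$. By (1),
$$\partial_t(u^2)=\Delta(u^2+u^4)-2(1+4u^2)|\nabla u|^2-2u^2+2u^{p+1}\le\Delta(u^2+u^4)+Cu^2 .$$
Integrate against $\chi=e^{-\gamma\sqrt{1+|x|^2}}$, where $0<\gamma\le1$. Since $\Delta\chi\le\chi$, we get $\frac d{dt}\int u^2\chi\le C\int u^2\chi$, with $C$ independent of $\gamma$. Integrating in time and letting $\gamma\to0$ shows that $\|u(t)\|_2$ is locally bounded on $[t_0,\infty)$.

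Put $b=\Delta(u^2)+u^{p-1}$ and $b_\infty=\Delta(w^2)+w^{p-1}$. The difference $\phi=u-w$ solves
$$\phi_t=\Delta\phi-\phi+F,\qquad F=(b-b_\infty)(w+\phi)+b_\infty\phi .$$
By (a), $b-b_\infty$ and $\phi$ tend to zero uniformly. Also $w,b_\infty\in L^2$. So for each $\varepsilon\in(0,1)$ there is $T>t_0$ such that
$$\|F(t)\|_2\le\varepsilon\big(1+\|\phi(t)\|_2\big)\qquad(t\ge T).$$
Duhamel's formula gives
$$\|\phi(t)\|_2\le e^{-(t-T)}\|\phi(T)\|_2+\varepsilon\int_T^te^{-(t-s)}\big(1+\|\phi(s)\|_2\big)\,ds.$$
By Gronwall's inequality, $\limsup_{t\to\infty}\|\phi(t)\|_2\le\varepsilon/(1-\varepsilon)$. As $\varepsilon$ is arbitrary, $\|\phi(t)\|_2\to0$ and $\|F(t)\|_2\to0$.

Finally, $\|\nabla e^{\tau\Delta}\|_{L^2\to L^2}\le\tau^{-1/2}$. Duhamel's formula on $[t-1,t]$ therefore gives
$$\|\nabla\phi(t)\|_2\le\|\phi(t-1)\|_2+2\sup_{t-1\le s\le t}\|F(s)\|_2\longrightarrow0 .$$
Thus $u(t)\to w$ in $H^1$, and (3) follows. ∎

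## References

1. S. Adachi, M. Shibata, T. Watanabe, *A note on the uniqueness and the non-degeneracy of positive radial solutions for semilinear elliptic problems and its application*, Acta Math. Sci. 38 (2018), 1121–1142; arXiv:1602.07086.
2. J. Busca, M. A. Jendoubi, P. Poláčik, *Convergence to equilibrium for semilinear parabolic problems in $\mathbb R^N$*, Comm. Partial Differential Equations 27 (2002), 1793–1814.
3. R. Chill, *On the Łojasiewicz–Simon gradient inequality*, J. Funct. Anal. 201 (2003), 572–601.
4. M. Colin, L. Jeanjean, *Solutions for a quasilinear Schrödinger equation: a dual approach*, Nonlinear Anal. 56 (2004), 213–226.
5. C. Cortázar, M. del Pino, M. Elgueta, *The problem of uniqueness of the limit in a semilinear heat equation*, Comm. Partial Differential Equations 24 (1999), 2147–2172.
6. J. Földes, P. Poláčik, *Convergence to a steady state for asymptotically autonomous semilinear heat equations on $\mathbb R^N$*, J. Differential Equations 251 (2011), 1903–1922.
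7. F. Genoud, S. Rota Nodari, *Standing wave solutions of a quasilinear Schrödinger equation in the small frequency limit*, arXiv:2407.16179.
8. B. Gidas, W.-M. Ni, L. Nirenberg, *Symmetry of positive solutions of nonlinear elliptic equations in $\mathbb R^n$*, Adv. Math. Suppl. Stud. 7A (1981), 369–402.
9. G. M. Lieberman, *Second Order Parabolic Differential Equations*, World Scientific, 1996.
10. J.-Q. Liu, Y.-Q. Wang, Z.-Q. Wang, *Soliton solutions for quasilinear Schrödinger equations, II*, J. Differential Equations 187 (2003), 473–493.
11. P. Poláčik, *Symmetry properties of positive solutions of parabolic equations on $\mathbb R^N$: I. Asymptotic symmetry for the Cauchy problem*, Comm. Partial Differential Equations 30 (2005), 1567–1593.
12. D. Restrepo, *Convergence of semilinear parabolic flows with general initial data*, arXiv:2603.00748.
13. L. Simon, *Asymptotics for a class of non-linear evolution equations, with applications to geometric problems*, Ann. of Math. 118 (1983), 525–571.
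14. M. Squassina, T. Watanabe, *Uniqueness of limit flow for a class of quasi-linear parabolic equations*, Adv. Nonlinear Anal. 6 (2017), 243–276.
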